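\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{All boundary form factors of the scaling Lee-Yang model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the boundary form factor equations of the scaling Lee-Yang model for all local boundary operators, including those which change the boundary condition. One closed formula, a finite sum of determinants, gives the form factors at every particle number and for any pair of integrable boundary conditions. We prove that these solutions form a basis, which completes their counting by Virasoro characters. In the absence of boundary bound states we also bound the $n$-particle form factors by $C^n$ times a fixed power of the energy. The spectral series of all two-point functions then converge at all distances.
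\end{abstract}

\section{Introduction}

The bootstrap programme constructs a $1+1$ dimensional integrable quantum field theory in stages. Once the scattering matrix and the reflection factors are known \cite{GZ}, one looks for the form factors of local operators, which obey a system of functional equations \cite{Sm,BPT}. To finish this stage for a given model one has to solve the equations for all particle numbers, show that no solution is missing, and prove that the resulting series for the correlation functions converge.

The scaling Lee-Yang model is the usual testing ground. In the bulk the form factors of the primary field are given by a determinant \cite{Zam}. Descendants were determined up to level seven in \cite{DN1}, infinite families of them were constructed with free fields in \cite{LP}, and the space of solutions was matched with the conformal operator content in \cite{Kou,DN2}.

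The boundary equations were formulated by Bajnok, Palla and Tak\'acs \cite{BPT}. Hollo, Laczko and Bajnok \cite{HLB} solved them at all particle numbers for the stress tensor and for the boundary primary field. Bajnok and Hollo \cite{BH} extended the equations to boundary changing operators and obtained the lowest of these from the same determinant. These formulas were recently applied to boundary quenches \cite{BFL}. Apart from the lowest operators and their images under the conserved charges, we know of no boundary solution of this model at all particle numbers.

The general solution has been studied by counting. Sz\H{o}ts and Tak\'acs \cite{ST} observed that every solution starts with a so-called kernel polynomial, and that these polynomials are counted by Virasoro characters; see \cite{BH} for the boundary changing case. This bounds the number of solutions from above. For equality, every kernel polynomial has to extend to all particle numbers with the same ultraviolet behavior, which was supported by examples at low levels.

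Less is known about convergence. Kozlowski \cite{Koz} proved it for two-point functions of the bulk sinh-Gordon model, and he reports an unpublished proof by Smirnov for one bulk two-point function of the Lee-Yang model.

In this paper we extend every kernel polynomial by an explicit formula. This gives the form factors of all boundary and boundary changing operators of the Lee-Yang model and proves that the counting is exact. From the formula we derive a bound on the form factors, which shows that the two-point series converge and have at most a power singularity at short distance.

Several ingredients have bulk predecessors. Determinants of pairings between two spaces of polynomials go back to Smirnov \cite{Sm}. Sums over two or three states per particle with pairwise weights arise in free field representations \cite{Luk,BL}, where descendants are generated by inserting power sums \cite{FL,Al}. The way we compensate such insertions inside the determinant is modelled on the screening integrals of deformed W-algebras \cite{KP}.

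Section \ref{sec:setup} recalls the recursion relations. Section \ref{sec:sol} presents their solution, proves its completeness and compares it with the known cases. Two-point functions are treated in Section \ref{sec:two}, and we conclude in Section \ref{sec:concl}. The recursion relations are proved in Appendix \ref{app:rec} and the bound in Appendix \ref{app:bound}.

\section{Boundary form factors: recursions and towers}\label{sec:setup}

The model has a single particle of mass $m$, with scattering matrix
\begin{equation}
S(\theta)=\frac{\sinh\theta+i\sin\frac{\pi}{3}}{\sinh\theta-i\sin\frac{\pi}{3}} .
\end{equation}
Its integrable boundary conditions are the identity boundary $\mathbb{I}$ and a family $\Phi(b)$ \cite{DPTW}. The reflection factors are related by $R_\Phi(\theta)=R_{\mathbb{I}}(\theta)S(\theta-\theta_0)S(\theta+\theta_0)$, where $\theta_0=i\pi(3-b)/6$. We write
\begin{equation}
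y=2\cosh\theta ,\qquad y_\pm=2\cosh\Bigl(\theta\pm\frac{i\pi}{3}\Bigr),\qquad y_0=2\cosh\theta_0 ,
\end{equation}
so that $y_++y_-=y$ and $y_+y_-=y^2-3$. We abbreviate $\y=(y_1,\dots,y_n)$ and denote the elementary symmetric polynomials of these variables by $\sigma_k$.

\subsection{Parametrization and recursion relations}

The form factors $F_n=\langle0|\mathcal{O}(0)|\theta_1,\dots,\theta_n\rangle$ of a boundary or boundary changing operator have the form \cite{BPT,BH}
\begin{equation}\label{eq:ansatz}
F_n=H^nQ_n(\y)\prod_{j=1}^n\frac{r(\theta_j)}{y_j}\prod_{j<k}\frac{f(\theta_j-\theta_k)f(\theta_j+\theta_k)}{y_j+y_k}.
\end{equation}
Here $Q_n$ is a symmetric polynomial and $H=i\,3^{1/4}/(\sqrt2\,v(0))$. The minimal one-particle form factor $r$ depends only on the two boundary conditions. The minimal two-particle form factor is \cite{Zam}
\begin{equation}\label{eq:f}
f(\theta)=\frac{y-2}{y+1}\,v(i\pi-\theta)\,v(\theta-i\pi),\quad
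\log v(\theta)=2\int_0^\infty\frac{dt}{t}\,\frac{\sinh\frac t2\sinh\frac t3\sinh\frac t6}{\sinh^2t}\,e^{i\theta t/\pi}.
\end{equation}
It satisfies $f(\theta)=S(\theta)f(-\theta)$, $f(i\pi+\theta)=f(i\pi-\theta)$ and
\begin{equation}\label{eq:ff}
f(\theta)f(\theta+i\pi)=\frac{\sinh\theta}{\sinh\theta-i\sin\frac\pi3}.
\end{equation}

With this parametrization the permutation and reflection axioms hold identically. The dynamical, kinematical and boundary singularity axioms become recursion relations for $Q_n$ \cite{BPT,ST,BH}. All cases can be written at once in terms of
\begin{equation}\label{eq:p}
p(u)=A(u)\prod_{j=1}^n(u+y_j),\qquad
P(y)=\frac{p(y_+)p(-y_-)-p(-y_+)p(y_-)}{2(y_+-y_-)},
\end{equation}
where $A$ encodes the boundary conditions before and after the insertion:
\[
\begin{array}{c|cccc}
 & \mathbb{I}\to\mathbb{I} & \Phi(b)\to\mathbb{I} & \mathbb{I}\to\Phi(b') & \Phi(b)\to\Phi(b')\\ \hline
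A(u) & 1 & u+y_0 & u-y_0' & (u+y_0)(u-y_0')
\end{array}
\]
For $n\ge0$ the relations are
\begin{align}
Q_{n+2}(y_+,y_-,\y)&=p(y)\,Q_{n+1}(y,\y),\label{eq:D}\\
Q_{n+2}(y,-y,\y)&=P(y)\,Q_n(\y),\label{eq:K}\\
Q_{n+1}(0,\y)&=\frac{p(\sqrt3)-p(-\sqrt3)}{2\sqrt3}\,Q_n(\y).\label{eq:B}
\end{align}
The two systems studied in \cite{HLB} are $A=1$ and $A=u^2-y_0^2$, and the parameter used there is $\alpha=3-y_0^2$. From now on $A$ may be any nonzero polynomial, and we denote its degree by $a$.

\subsection{Towers and kernel polynomials}

A \emph{tower} is a sequence $(Q_n)_{n\ge0}$ of symmetric polynomials satisfying (\ref{eq:D}--\ref{eq:B}). Its \emph{dimension} is
\begin{equation}\label{eq:dim}
\delta=\sup_n\Bigl[\deg Q_n-\frac{n(n-3)}{2}-an\Bigr].
\end{equation}
This is the naive scaling dimension of \cite{ST}, which measures the growth of $F_n$ when all rapidities are shifted together. As usual, local operators are identified with towers of finite dimension. We set
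\begin{equation}
d_\pm(y,y')=y^2\pm yy'+y'^2-3,\qquad
K_n=\prod_{j=1}^ny_j\prod_{j<k}(y_j+y_k)\,d_+(y_j,y_k).
\end{equation}
The points $(y_+,y_-)$ sweep out the irreducible conic $d_+=0$. By the three recursions, the first nonzero member $Q_\ell$ of a tower is therefore divisible by $K_\ell$. The symmetric multiples of $K_\ell$ are the kernel polynomials at level $\ell$.

\section{Explicit solution for all operators}\label{sec:sol}

In this section we construct the towers from two ingredients, a determinant and a sum over three states per particle. We use the Chebyshev polynomials $T_k(2\cosh\theta)=2\cosh k\theta$ and write $T(u)=T_3(u)=u^3-3u$.

\subsection{The formula}

For a polynomial $\varphi(u)$, let $\langle\varphi\rangle_\tau$ be the coefficient of $u^2$ in its remainder modulo $T(u)-\tau$. This is a polynomial in $\tau$, and
\begin{equation}\label{eq:bracket}
\langle\varphi\rangle_\tau=\sum_{T(u)=\tau}\frac{\varphi(u)}{T'(u)}\quad(\tau\ne\pm2),\qquad
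\langle u^s\rangle_\tau=\sum_{2i+3k=s-2}\binom{i+k}{i}3^i\tau^k .
\end{equation}
The first ingredient is the symmetric polynomial
\begin{equation}\label{eq:Delta}
\Delta_N[\varphi](\tau_1,\dots,\tau_N)=
\frac{\det\bigl(\langle u^{2j-2}\varphi\rangle_{\tau_k}\bigr)_{1\le j,k\le N}}{\prod_{j<k}(\tau_k-\tau_j)},\qquad\Delta_0=1 .
\end{equation}

For the second ingredient we give each particle a state $\epsilon_j\in\{+1,0,-1\}$. The one-particle weights are
\begin{equation}
w_+(y)=y,\qquad w_0(y)=1,\qquad w_-(y)=2y^2 .
\end{equation}
The pair weights, with rows and columns in the order $+,0,-$, are
\begin{equation}\label{eq:W}
W_{\epsilon\epsilon'}(y,y')=
\begin{pmatrix}
(y+y')\,d_+ & \dfrac{y+y'}{y-y'} & \dfrac{1}{(y-y')\,d_-}\\[3mm]
\dfrac{y+y'}{y'-y} & \dfrac{d_+}{d_-} & \dfrac{y+y'}{y'-y}\\[3mm]
\dfrac{1}{(y'-y)\,d_-} & \dfrac{y+y'}{y-y'} & -(y+y')\,d_+
\end{pmatrix}.
\end{equation}
Put $t_j=-T(y_j)$. To a configuration $\epsilon$ we attach a list $\tau(\epsilon)$. Particle $j$ contributes nothing to it in state $+$, the entry $t_j$ in state $0$, and the two entries $t_j,-t_j$ in state $-$. If $\sum_j\epsilon_j=\ell$, the list has $n-\ell$ entries. For a symmetric polynomial $X$ in $n-\ell$ variables we define
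\begin{equation}\label{eq:G}
G_n^\ell[X]=\sum_{\epsilon_1+\dots+\epsilon_n=\ell}X\bigl(\tau(\epsilon)\bigr)\prod_jw_{\epsilon_j}(y_j)\prod_{j<k}W_{\epsilon_j\epsilon_k}(y_j,y_k).
\end{equation}
For $n<\ell$ the sum is empty and $G_n^\ell=0$.

Finally we take formal parameters $c_1,\dots,c_\ell$ and set
\begin{equation}\label{eq:hg}
h(u)=\exp\sum_{k=1}^\ell c_kT_k(u),\qquad
g(u)=\exp\sum_{k=1}^\ell\Bigl(1-2\cos\frac{k\pi}{3}\Bigr)c_kT_k(u).
\end{equation}
With $p$ as in (\ref{eq:p}), the generating function of the form factors is
\begin{equation}\label{eq:main}
\boxed{\;Q_n^\ell(\y\,|\,c)=G_n^\ell\bigl[\Delta_{n-\ell}[\,g\,p\,]\bigr]\,\prod_{j=1}^nh(y_j)\;}
\end{equation}
For a partition $\lambda$ whose parts are at most $\ell$, we define
\begin{equation}
Q_n^{\ell,\lambda}=\prod_k\frac{\partial}{\partial c_{\lambda_k}}\;Q_n^\ell(\y\,|\,c)\Big|_{c=0}.
\end{equation}

\begin{theorem}\label{th:sol}
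For every $\ell\ge0$ and every such $\lambda$, the sequence $Q^{\ell,\lambda}$ is a tower of dimension $\ell(\ell+1-a)+|\lambda|$. It vanishes for $n<\ell$ and starts with
\begin{equation}\label{eq:start}
Q_\ell^{\ell,\lambda}=K_\ell\prod_k\Bigl(\sum_{j=1}^\ell T_{\lambda_k}(y_j)\Bigr).
\end{equation}
\end{theorem}

Equation (\ref{eq:start}) is immediate, since for $n=\ell$ all particles are in state $+$. The remaining claims are proved in Appendix \ref{app:rec}.

\subsection{Completeness}

\begin{theorem}\label{th:basis}
The towers $Q^{\ell,\lambda}$ with $\ell(\ell+1-a)+|\lambda|\le\delta$ form a basis of the space of all towers of dimension at most $\delta$.
\end{theorem}

The leading terms of the products in (\ref{eq:start}) are products of the first $\ell$ power sums. Hence the products with $|\lambda|\le k$ form a basis of the symmetric polynomials in $\ell$ variables of degree at most $k$. Looking at the smallest $\ell$ in a linear relation, we see that the towers $Q^{\ell,\lambda}$ are independent.

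Now take a tower of dimension at most $\delta$, with first nonzero member $Q_\ell$. Since $\deg K_\ell=\ell(3\ell-1)/2$, the quotient $Q_\ell/K_\ell$ has degree at most $\delta-\ell(\ell+1-a)$. We can therefore cancel $Q_\ell$ by subtracting towers $Q^{\ell,\lambda}$ of dimension at most $\delta$. The difference starts at a higher level. Only finitely many levels satisfy $\ell(\ell+1-a)\le\delta$, so repeating this step ends with the zero tower. This proves the theorem.

The character of the space of towers is thus
\begin{equation}
\sum_{\ell\ge0}\frac{q^{\ell(\ell+1-a)}}{(1-q)\cdots(1-q^\ell)}=
\begin{cases}
\chi_0(q), & a=0,\\
\chi_{-1/5}(q), & a=1,\\
\chi_0(q)+\chi_{-1/5}(q), & a=2.
\end{cases}
\end{equation}
Here $\chi_0$ and $\chi_{-1/5}$ are the two irreducible Virasoro characters of the Lee-Yang conformal field theory, normalized to start with $1$. The first two lines are the Rogers--Ramanujan identities. The third follows because the difference of the sums for $a=2$ and $a=1$ is the sum for $a=0$. This is the conformal operator content, so the counting of \cite{ST,BH} is exact.

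\subsection{The lowest towers}

For $A=1$ and $\ell=1$, the empty partition gives the only tower of dimension two with $Q_0=0$ and $Q_1=\sigma_1$. It is therefore the stress tensor found in \cite{HLB}.

For $\ell=0$ and $a\le2$ the formula collapses to one determinant. The entries of (\ref{eq:Delta}) have degree less than $n$ in $\tau$, so $\Delta_n[p]$ is the determinant of their coefficients. By Appendix \ref{app:rec}, $G_n^0[1]$ is a polynomial of degree zero, and (\ref{eq:GK}) shows that it equals $1$. Writing $p(u)=\sum_kp_ku^k$, we get
\begin{equation}\label{eq:lowest}
Q_n^{0,\emptyset}=\det\Bigl(\sum_{i\ge0}3^i\binom{i+k-1}{i}\,p_{3k-2j+2i+1}\Bigr)_{1\le j,k\le n}.
\end{equation}
For $a=1$ this is the unique tower of dimension zero with $Q_0=1$, the boundary changing primary of \cite{BH}. For $A=u^2-y_0^2$ it gives $Q_1=\sigma_1$ and $Q_2=\sigma_1(\sigma_2+\alpha)$, and by Theorem \ref{th:basis} it agrees for $n\ge1$ with the boundary primary field. The additional polynomials needed for this field in \cite{HLB} are absorbed into the determinant.

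As a further check, take $\ell=2$, $\lambda=\emptyset$ and $n=3$. The sum (\ref{eq:G}) has three terms. We have $\Delta_1[p]=\sigma_1$ for $A=1$, and $\Delta_1[p]=\tau+\alpha\sigma_1+\sigma_3$ for $A=u^2-y_0^2$. The results are
\begin{align}
Q_3&=\sigma_1(\sigma_1\sigma_2-\sigma_3)(\sigma_1^2-\sigma_2-3),\\
Q_3&=\sigma_1(\sigma_1\sigma_2-\sigma_3)\bigl[\alpha(\sigma_1^2-\sigma_2-3)+\sigma_1\sigma_3\bigr],
\end{align}
respectively. Both agree with the three-particle solutions listed in \cite{ST}.

\section{Two-point functions}\label{sec:two}

At Euclidean time separation $x$, the spectral series of a two-point function is \cite{BPT,BH}
\begin{equation}\label{eq:series}
\rho(x)=\sum_{n\ge0}\frac{1}{n!}\int_{\mathbb{R}_+^n}\frac{d^n\theta}{(2\pi)^n}\,F_n^{\mathcal{O}}\,F_n^{\mathcal{O}'+}\,e^{-mx\sum_j\cosh\theta_j},
\end{equation}
where $F_n^+=F_n(i\pi+\theta_n,\dots,i\pi+\theta_1)$. We have dropped an overall exponential containing the difference of the boundary energies. The only property of $r$ we need is
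\begin{equation}\label{eq:r}
|r(\theta)|+|r(\theta+i\pi)|\le C\,|\sinh\theta|\,(\cosh\theta)^{1-a},\qquad\theta\in\mathbb{R}.
\end{equation}
It holds for the minimal form factors of \cite{BPT,BH} when each boundary is $\mathbb{I}$ or $\Phi(b)$ with $-3\le b<-1$, the range without bound states. Indeed, by their integral representations (see also \cite{BFL}), $r(\theta)/\sinh\theta$ is continuous on both lines. It grows as $e^{|\theta|}$ for $\mathbb{I}\to\mathbb{I}$, and each $\Phi$-boundary contributes a factor which decays as $e^{-|\theta|}$.

\begin{theorem}\label{th:bound}
Assume (\ref{eq:r}). For every tower of finite dimension there are positive constants $C$ and $\kappa$ such that, for all $n\ge1$ and all real rapidities,
\begin{equation}\label{eq:bound}
|F_n|+|F_n^+|\le C^n\bigl(\max_jy_j\bigr)^\kappa .
\end{equation}
For any two such towers the series (\ref{eq:series}) converges absolutely for $\operatorname{Re}x>0$. As $\operatorname{Re}x\to0$ it is bounded by a power of $1/\operatorname{Re}x$.
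\end{theorem}

The estimate (\ref{eq:bound}) is proved in Appendix \ref{app:bound}. To deduce the rest, put $z=m\operatorname{Re}x$ and $E=\sum_j\cosh\theta_j$, and use common constants for the two towers. Since $\max_jy_j\le2E$ and $E^{2\kappa}e^{-zE/2}\le\mathrm{const}\cdot z^{-2\kappa}$, the terms with $n\ge1$ add up in absolute value to at most
\begin{equation}
\mathrm{const}\cdot z^{-2\kappa}\exp\Bigl(\frac{C^2}{2\pi}\int_0^\infty e^{-\frac z2\cosh\theta}\,d\theta\Bigr).
\end{equation}
The integral is finite for $z>0$ and equals $\log(1/z)+O(1)$ for small $z$. This gives both claims. In particular $\rho$ is analytic in the right half plane, and its boundary value at real times is a tempered distribution.

For $b>-1$, boundary bound states add further series to (\ref{eq:series}), in which some rapidities are frozen at imaginary values. Freezing one variable of a tower at $y_*$ gives a tower of finite dimension for $A(u)(u+y_*)$. Theorem \ref{th:bound} therefore covers these series too, whenever their one-particle functions obey (\ref{eq:r}).

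\section{Conclusion}\label{sec:concl}

Formula (\ref{eq:main}) gives the form factors of all boundary and boundary changing operators of the scaling Lee-Yang model. It shows that every kernel polynomial extends to a tower of the same dimension, so the space of solutions has exactly the character predicted by conformal field theory. It also yields a bound uniform in the particle number, which turns the spectral series into well defined two-point functions.

Some questions remain. We have graded the towers by their naive dimension and have not identified which combination corresponds to a given Virasoro descendant. Our bound gives a power law at short distance but not the exact exponent. Correlation functions of three or more operators would require estimates near the kinematical poles.

\appendix

\section{Proof of the recursion relations}\label{app:rec}

\subsection{General ideas}

We reduce the two ingredients of (\ref{eq:main}) separately. The sum over states will only fix one or two arguments of $X$, and the determinant will produce the factors $p(y)$ and $P(y)$. At any finite order in $c$ the function $gp$ is a polynomial in $u$, so identities proved for polynomials apply to it.

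Let $t=-T(y)$ and $t'=-T(y')$. Then $t'-t=(y-y')d_+$ and $t+t'=-(y+y')d_-$. We can therefore write $W_{\epsilon\epsilon'}=J\gamma_{\epsilon\epsilon'}$ with $J(y,y')=(y+y')d_+$, where $\gamma$ depends only on $t$ and $t'$. Its rows are
\begin{align*}
\gamma_+(t)&=\Bigl(1,\ \frac{1}{t'-t},\ \frac{1}{t^2-t'^2}\Bigr),\\
\gamma_0(t)&=\Bigl(\frac{1}{t-t'},\ \frac{-1}{t+t'},\ \frac{1}{t-t'}\Bigr),\\
\gamma_-(t)&=\Bigl(\frac{1}{t'^2-t^2},\ \frac{1}{t'-t},\ -1\Bigr).
\end{align*}
Multiplying them entry by entry, we find
\begin{align}
(t-t')\,\gamma_\epsilon(t)\,\gamma_\eta(t)&=\gamma_{\epsilon+\eta}(-t)\qquad(\epsilon\ne\eta),\label{eq:gD}\\
(t'^2-t^2)\,\gamma_\epsilon(t)\,\gamma_{-\epsilon}(-t)&=(1,1,1).\label{eq:gK}
\end{align}

The weight of the first two particles alone is $V_{\epsilon\eta}=w_\epsilon(y_1)w_\eta(y_2)W_{\epsilon\eta}(y_1,y_2)$. From (\ref{eq:W}),
\begin{equation}\label{eq:V}
\begin{gathered}
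V_{+0}+V_{0+}=y_1+y_2,\qquad V_{-0}+V_{0-}=2(y_1+y_2)^2,\\
V_{+-}+V_{00}+V_{-+}=\frac{d_+-2y_1y_2}{d_-}=1 .
\end{gathered}
\end{equation}
The right hand sides are the weights $w_+$, $w_-$ and $w_0$ of a single particle at $y_1+y_2$.

\subsection{Absence of poles}

Since $W_{\epsilon\epsilon'}(y,y')=W_{\epsilon'\epsilon}(y',y)$, the sum $G_n^\ell[X]$ is a symmetric rational function. It has at most simple poles, along $y_j=y_k$ and $d_-(y_j,y_k)=0$. A symmetric function cannot have a simple pole along $y_j=y_k$.

On the conic $d_-(y_1,y_2)=0$ we have $t_2=-t_1$, and only terms with $\epsilon_1+\epsilon_2=0$ are singular. Fix the states of the other particles. The three terms in question have the form $V_{\epsilon,-\epsilon}Y_\epsilon$, with $Y_\epsilon$ regular at generic points of the conic. There the three $Y_\epsilon$ coincide: the pair contributes $t_1,-t_1$ to $\tau(\epsilon)$ in each case, and its weights with the other particles agree by (\ref{eq:gK}). The pole then cancels by (\ref{eq:V}). Thus $G_n^\ell[X]$ is a polynomial.

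The coefficients of $\Delta_{n-\ell}[gp]$ are symmetric polynomials in $\y$. It follows that $Q_n^{\ell,\lambda}$ is a symmetric polynomial as well.

\subsection{Dynamical recursion}

Set $(y_1,y_2)=(y_+,y_-)$ with generic $y$. Then $t_1=t_2=t$, where now $t=T(y)$, while a particle at $y$ carries the value $-t$. As $d_+(y_1,y_2)=0$, the terms with $\epsilon_1=\epsilon_2$ vanish. In the other terms the pair contributes to $\tau(\epsilon)$ one entry $t$, together with the entries of a particle at $y$ in state $\epsilon_1+\epsilon_2$.

For any other particle $y'$ we have $(y'\pm y_+)(y'\pm y_-)=d_\pm(y,y')$ and $d_+(y_\pm,y')=(t-t')/(y'-y_\pm)$. Since $t-t'=(y+y')\,d_-(y,y')$, this gives
\[
J(y_+,y')\,J(y_-,y')=(t-t')\,J(y,y').
\]
By (\ref{eq:gD}), the pair thus has the same weight with $y'$ as one particle at $y$ in state $\epsilon_1+\epsilon_2$. By (\ref{eq:V}), it also has the one-particle weight of that particle. Hence
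\begin{equation}\label{eq:GD}
G_{n+2}^\ell[X](y_+,y_-,\y)=G_{n+1}^\ell[X(t,\cdot)](y,\y).
\end{equation}

We turn to the determinant. Adding the pair replaces $p$ by $\tilde p=(u+y_+)(u+y_-)p$, and $(u-y)(u+y_+)(u+y_-)=T(u)-t$. For every polynomial $\varphi$ we therefore have
\[
\langle\tilde p\rangle_t=p(y),\qquad
\langle(u^2-y^2)\varphi\tilde p\rangle_\tau=(\tau-t)\,\langle(u+y)\varphi p\rangle_\tau .
\]
In (\ref{eq:Delta}) we replace the powers $1,u^2,u^4,\dots$ by $1,\ u^2-y^2,\ (u^2-y^2)u^2,\dots$, which does not change the determinant. At $\tau_1=t$ the first column becomes $(p(y),0,\dots,0)$, and the factors $\tau_k-t$ cancel against the denominator. Thus
\begin{equation}\label{eq:DD}
\Delta_N[\tilde p](t,\cdot)=p(y)\,\Delta_{N-1}[(u+y)p].
\end{equation}

We apply this with $gp$ in place of $p$. Since $T_k(y_+)+T_k(y_-)=2\cos\frac{k\pi}{3}\,T_k(y)$, the functions (\ref{eq:hg}) obey
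\begin{equation}\label{eq:hD}
h(y_+)\,h(y_-)\,g(y)=h(y).
\end{equation}
Equations (\ref{eq:GD}), (\ref{eq:DD}) and (\ref{eq:hD}) together give (\ref{eq:D}).

\subsection{Kinematical recursion}

Set $(y_1,y_2)=(y,-y)$ and $t=-T(y)$. Only terms with $\epsilon_1+\epsilon_2=0$ survive, because the other pair weights contain $y_1+y_2$. We have $J(y,y')J(-y,y')=t'^2-t^2$, so by (\ref{eq:gK}) the pair has weight $1$ with every other particle. With (\ref{eq:V}) we obtain
\begin{equation}\label{eq:GK}
G_{n+2}^\ell[X](y,-y,\y)=G_n^\ell[X(t,-t,\cdot)](\y).
\end{equation}

In the determinant $p$ is now replaced by $\tilde p=(u^2-y^2)p$. We use the rows $1,\ u^2,\ \omega,\ \omega u^2,\dots$, where $\omega=(u^2-y_+^2)(u^2-y_-^2)$. As $(u^2-y^2)\,\omega=T(u)^2-t^2$,
\[
\langle\omega\varphi\tilde p\rangle_\tau=(\tau^2-t^2)\,\langle\varphi p\rangle_\tau .
\]
At $(\tau_1,\tau_2)=(t,-t)$ the matrix is therefore block triangular. The roots of $T(u)=t$ are $-y$, $y_+$ and $y_-$, so for even $\varphi$ equation (\ref{eq:bracket}) gives
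\[
\langle\varphi\tilde p\rangle_{\pm t}=\frac{y_+\,\varphi(y_-)\,p(\pm y_-)-y_-\,\varphi(y_+)\,p(\pm y_+)}{y_+-y_-}.
\]
The determinant of the upper left $2\times2$ block, with $\varphi=1,u^2$, is then
\[
\frac{y_+y_-(y_+^2-y_-^2)}{(y_+-y_-)^2}\bigl[p(y_+)p(-y_-)-p(-y_+)p(y_-)\bigr]=-2t\,P(y).
\]
The factors $-2t$ and $\tau_k^2-t^2$ cancel against the denominator of (\ref{eq:Delta}), leaving
\begin{equation}\label{eq:DK}
\Delta_N[\tilde p](t,-t,\cdot)=P(y)\,\Delta_{N-2}[p].
\end{equation}

It remains to include $g$ and $h$. Evaluating (\ref{eq:hD}) at $y_\pm$ and at $-y_\mp$ gives
\[
h(y)\,h(-y_\mp)\,g(y_\pm)=h(y_\pm),\qquad h(-y)\,h(y_\pm)\,g(-y_\mp)=h(-y_\mp).
\]
Their product is $h(y)h(-y)\,g(y_\pm)g(-y_\mp)=1$. Replacing $p$ by $gp$ thus divides $P(y)$ by $h(y)h(-y)$, which is compensated by the product in (\ref{eq:main}). With (\ref{eq:GK}) and (\ref{eq:DK}) this proves (\ref{eq:K}).

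\subsection{Boundary recursion}

We compute $Q_{n+2}(\sqrt3,-\sqrt3,\y)$ in two ways. We use (\ref{eq:D}) at $y=0$, and (\ref{eq:K}) at $y=\sqrt3$, where $\{y_+,y_-\}=\{0,\sqrt3\}$. The result is
\[
p(0)\,Q_{n+1}(0,\y)=p(0)\,\frac{p(\sqrt3)-p(-\sqrt3)}{2\sqrt3}\,Q_n(\y).
\]
This proves (\ref{eq:B}) when $A(0)\ne0$. Since (\ref{eq:main}) is polynomial in the coefficients of $A$, the relation holds for all $A$.

\subsection{Dimension}

As rational functions, $w_\epsilon$ and $W_{\epsilon\epsilon'}$ have degrees $(3\epsilon^2-\epsilon)/2$ and $3\epsilon\epsilon'$. The weight of every configuration in (\ref{eq:G}) therefore has degree $(3\ell^2-\ell)/2$.

Assign degree $1$ to $u$ and $y_j$, and degree $3$ to $\tau$. The bracket (\ref{eq:bracket}) lowers the degree by at least two, so $\Delta_N[p]$ has degree at most $N(n+a-2)-N(N-1)/2$. A derivative with respect to $c_k$ adds at most $k$. With $N=n-\ell$ we get
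\[
\deg Q_n^{\ell,\lambda}\le\frac{n(n-3)}{2}+an+\ell(\ell+1-a)+|\lambda| .
\]
Equality holds at $n=\ell$ by (\ref{eq:start}). This completes the proof of Theorem \ref{th:sol}.

\section{Proof of the bound}\label{app:bound}

The idea is to interpolate the determinant at the points $t_j$, where it can be compared with the factors $f$ term by term. The sum over states is then estimated separately. We write $M=\max_jy_j$. The constants $C$ and $\kappa$ may change from line to line, but they never depend on $n$ or on the rapidities.

\subsection{The minimal form factor}

For real $\theta$, equation (\ref{eq:f}) gives $f(\theta+i\pi)=\frac{y+2}{y-1}\,v(\theta)v(-\theta)$ and
\[
\log\bigl[v(\theta)v(-\theta)\bigr]=2\int_0^{1/6}ds\int_0^\infty dt\;\frac{\sinh\frac t3}{\sinh t}\,\frac{\cosh st}{\cosh\frac t2}\,\cos\frac{\theta t}{\pi}.
\]
For $0<s<s'$, the Fourier transforms of $\sinh st/\sinh s't$ and $\cosh st/\cosh s't$ are known in closed form and are positive. The transform of a product is a convolution, so the inner integral is positive and $f(\theta+i\pi)>1$. By (\ref{eq:ff}),
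\begin{equation}\label{eq:fbound}
|f(\theta)|\le\Bigl|\frac{\sinh\theta}{\sinh\theta-i\sin\frac\pi3}\Bigr|\le\min\Bigl(1,\frac{4}{\sqrt3}\Bigl|\tanh\frac\theta2\Bigr|\Bigr).
\end{equation}
For $f_{jk}=f(\theta_j-\theta_k)f(\theta_j+\theta_k)$ this implies
\begin{equation}\label{eq:fjk}
|f_{jk}|\le\frac{16}{3}\,\frac{|y_j-y_k|}{y_j+y_k}.
\end{equation}

\subsection{Interpolation}

If $Q_n(\y)$ is a tower for $A(u)$, then (\ref{eq:D}--\ref{eq:B}) show that $(-1)^{n(n-3)/2+an}Q_n(-\y)$ is a tower for $(-1)^aA(-u)$. Moreover $|f(2\pi i+\theta)|=|f(-\theta)|=|f(\theta)|$. The bound on $F_n^+$ thus follows from the bound on $F_n$, with $r(\theta+i\pi)$ in place of $r(\theta)$. By Theorem \ref{th:basis} it is enough to treat $Q^{\ell,\lambda}$ with $n\ge\ell$. By continuity we may take the $y_j$ distinct and larger than $2$.

We truncate the series $g$ at the order in $c$ given by the number of parts of $\lambda$. This does not change $Q^{\ell,\lambda}$, and $gA$ becomes a polynomial of degree at most some fixed $R$. We then apply Cauchy's inequality on the torus $|c_k|=M^{-k}$, at the cost of a factor $CM^{|\lambda|}$. On this torus $h(u)$ and $g(u)$ are bounded for $|u|\le M$, and also on any fixed finite set. It remains to bound the form factor built from (\ref{eq:main}) for such $c$.

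Let $N=n-\ell$, $L=\ell+R$ and $X=\Delta_N[gp]$. The entries of the determinant have degree at most $(n+R+2N-4)/3<N+L$ in $\tau$. So $X$ has degree at most $L$ in each variable.

We take $N+L$ nodes: the $n$ numbers $t_j$, and $R$ fixed distinct non-real numbers of modulus at least one, which we call auxiliary. For a set $I$ of $N$ nodes let $\psi_I(\tau)=\prod_{\nu\notin I}(\tau-\nu)$. The symmetric version of Lagrange's formula \cite{CL} reads
\[
X(\tau_1,\dots,\tau_N)=\sum_I\frac{X(I)}{\prod_{\nu\in I}\psi_I(\nu)}\prod_{k=1}^N\psi_I(\tau_k).
\]
Indeed, the product belonging to $I$ vanishes on every other set of $N$ nodes, but not on $I$. The $\binom{N+L}{N}$ products are thus independent, and they form a basis of the symmetric polynomials of degree at most $L$ in each variable. Consequently
\begin{equation}\label{eq:split}
G_n^\ell[X]=\sum_I\frac{X(I)}{\prod_{\nu\in I}\psi_I(\nu)}\;G_n^\ell\Bigl[\prod_k\psi_I(\tau_k)\Bigr].
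\end{equation}

\subsection{The sum over states}

Let $\psi(\tau)=\prod_{l=1}^L(\tau-\nu_l)$, and regard $\Gamma_n=G_n^\ell[\prod_k\psi(\tau_k)]$ as a polynomial in independent variables $y_j$ and $\nu_l$. We claim that for $2\le y_j\le M$ and $1\le|\nu_l|\le CM^3$,
\begin{equation}\label{eq:Gamma}
|\Gamma_n|\le C^nM^\kappa\prod_{j=1}^n\prod_{l=1}^L\max\bigl(y_j^3,|\nu_l|\bigr).
\end{equation}

We first bound the coefficients. In the variable $y_1$, the pair weights of a configuration have total degree $3\epsilon_1(\ell-\epsilon_1)\le3\ell$. So $\Gamma_n$ has degree at most $D=3\ell+6L+2$ in each $y_j$, independently of $n$.

Let $\|\Gamma_n\|$ be its maximum modulus on the unit polydisc. Choose $D+1$ disjoint sets of $D+1$ points in the unit disc. For $n\ge D+2$, interpolate in $y_1,\dots,y_{D+1}$ on these sets, and then in $y_{D+2}$ at the distinct points $-y_1,\dots,-y_{D+1}$. By (\ref{eq:GK}), each value that occurs is a bounded multiple of a value of $\Gamma_{n-2}$. Hence $\|\Gamma_n\|\le C\|\Gamma_{n-2}\|$, and all coefficients are bounded by $C^n$. There are at most $(D+1)^n(n+1)^L$ of them.

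Next we bound the monomials. Assign the weight $\beta_j=\log y_j$ to the variable $y_j$, and the weight $3\mu_l=\log|\nu_l|$ to $\nu_l$. The modulus of a monomial at the given point is the exponential of its weighted degree. The weighted degree of $\Gamma_n$ is at most the largest weighted degree of a term in (\ref{eq:G}). For the configuration $\epsilon$ this degree is
\[
\sum_j\frac{3\epsilon_j^2-\epsilon_j}{2}\beta_j+3\sum_{j<k}\epsilon_j\epsilon_k\max(\beta_j,\beta_k)+3\sum_{j,l}(1-\epsilon_j)\max(\beta_j,\mu_l).
\]
Put $Z(s)=\sum_{\beta_j>s}\epsilon_j$. Let $Z_l(s)=\ell$ for $s<\mu_l$, and $Z_l(s)=Z(s)$ otherwise. Writing each nonnegative number $\beta$ as $\int_0^\infty\mathbf{1}_{\beta>s}\,ds$, the degree becomes
\[
3\sum_{j,l}\max(\beta_j,\mu_l)+\int_0^\infty\Bigl[-\frac32Z^2+\Bigl(3\ell-\frac12\Bigr)Z-3\sum_lZ_l\Bigr]ds .
\]
The integrand is bounded above by a constant depending only on $\ell$ and $L$, and it vanishes for $s>\log(CM)$. This proves (\ref{eq:Gamma}).

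\subsection{The determinant}

Expanding each column by (\ref{eq:bracket}) leaves Vandermonde determinants:
\begin{equation}\label{eq:XI}
X(I)=\sum_{T(u_\nu)=\nu}\ \prod_{\nu\in I}\frac{g(u_\nu)\,p(u_\nu)}{T'(u_\nu)}\prod_{\{\nu,\nu'\}\subset I}\frac{u_\nu^2-u_{\nu'}^2}{\nu-\nu'} .
\end{equation}
Call particle $j$ active if $t_j\in I$. For such a node the root $-y_j$ does not contribute, since $p(-y_j)=0$. The other roots are $u_j=2\cosh(\vartheta_j+\frac{i\pi}{3})$ with $\vartheta_j=\pm\theta_j$. They satisfy
\[
|u_j|\le y_j,\qquad T(u)-t_j=(u+y_j)(u-u_j)(u-\bar u_j),\qquad|u_j-\bar u_j|=2\sqrt3\,|\sinh\theta_j| .
\]

Take one term of (\ref{eq:XI}). Divide it by $\prod_{\nu\in I}\psi_I(\nu)$ and multiply it by the two products in (\ref{eq:ansatz}). We sort the resulting factors into five groups.

\begin{enumerate}
\item Two active particles give $f_{jk}$ times
\[
\frac{(u_j^2-u_k^2)(u_j+y_k)(u_k+y_j)}{(t_j-t_k)(y_j+y_k)}=\frac{(u_j+u_k)(u_k+y_j)}{(u_j-\bar u_k)(y_j+y_k)} .
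\]
With $\vartheta=\vartheta_j+\vartheta_k$, the addition formulas turn this into
\[
\frac{2\cosh(\frac\vartheta2+\frac{i\pi}{3})\cosh(\frac\vartheta2+\frac{i\pi}{6})}{i\sinh\vartheta}=\frac{\sinh\vartheta-i\sin\frac\pi3}{\sinh\vartheta}.
\]
By (\ref{eq:fbound}), its product with $f_{jk}$ has modulus at most $1$.

\item A single active particle gives $g(u_j)A(u_j)\,r(\theta_j)/[(u_j-\bar u_j)\,y_j]$. This is bounded, by (\ref{eq:r}).

\item An active particle $j$ and an inactive particle $k$ give
\[
\frac{(u_j+y_k)\,f_{jk}}{(y_j+y_k)(t_j-t_k)}.
\]
Since $|t_j-t_k|\ge|y_j-y_k|\max(y_j,y_k)^2$, equation (\ref{eq:fjk}) bounds this by $C/\max(y_j^3,|t_k|)$.

\item An active particle $j$ and an auxiliary node $\nu\in I$ give $(u_j^2-u_\nu^2)(u_\nu+y_j)/(t_j-\nu)$, which is bounded. If $\nu\notin I$ they give $1/(t_j-\nu)$, which is bounded by $C/\max(y_j^3,|\nu|)$.

\item The remaining factors involve only auxiliary nodes and inactive particles. Their number is bounded independently of $n$, and each is at most $CM$ in modulus.
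\end{enumerate}

Only the first group has of the order of $n^2$ members, and these are bounded by $1$. The whole product is therefore at most
\[
C^nM^\kappa\prod_{j\ \mathrm{active}}\ \prod_{\nu\notin I}\frac{1}{\max(y_j^3,|\nu|)} .
\]
This cancels the product in (\ref{eq:Gamma}), except for at most $L^2$ factors belonging to inactive particles, each bounded by $CM^3$. Finally, (\ref{eq:split}) has at most $2^{n+R}$ terms and (\ref{eq:XI}) at most $3^n$, while $|H^n\prod_jh(y_j)|\le C^n$. We conclude that $|F_n|\le C^nM^\kappa$, which is (\ref{eq:bound}).

\end{document}
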